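\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\CA{{\mathcal A}}
\def\CD{{\mathcal D}}
\def\R{{\mathbb R}}
\def\mm{{\mathfrak m}}
\def\Tr{{\rm Tr\,}}
\def\E{{\rm E}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}

\title{Optimal semi-classical bounds for Schr\"odinger operators with purely imaginary potentials in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet realization of $\CA_h=-h^2\Delta+iV$ when $V$ has no critical point and the boundary is not smooth. For every bounded open set $\Omega\subset\R^n$ we prove that
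$\varliminf h^{-2/3}\inf\Re\sigma(\CA_h)\geq\Lambda_*\min_{\partial\Omega}|\nabla V|^{2/3}$,
with the corresponding resolvent and semigroup estimates. The constant $\Lambda_*\approx0.925$ does not depend on $n$. It is optimal, already among triangles, and it is smaller than the Airy constant $1.169\ldots$ of smooth domains. For domains with corners, we determine the exact range of the resolvent estimate from model operators on the tangent cones. These models also give the limit of $h^{-2/3}\inf\Re\sigma(\CA_h)$ for all polyhedra with an affine potential and for all curvilinear polygons with analytic data. We show that they do not give it for every polynomial potential in a cube.
\end{abstract}

\section{Introduction}

Throughout the paper, $\Omega$ is a non-empty bounded open subset of $\R^n$, $n\geq1$, and $V\in\mathcal C^1(\R^n;\R)$ has no critical point in $\bar\Omega$. For $h>0$ we set
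\begin{equation}
\CA_h=-h^2\Delta+iV,\qquad \CD(\CA_h)=\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\}.
\end{equation}
We are interested in the rescaled left margin of the spectrum,
\[
\mm(h)=h^{-2/3}\inf\Re\sigma(\CA_h),
\]
and in the values of $\gamma$ for which
\begin{equation}\label{res}
\varlimsup_{h\to0}\ h^{2/3}\sup_{\Re z\leq\gamma h^{2/3}}\|(\CA_h-z)^{-1}\|<+\infty .
\end{equation}
The norm is taken to be infinite on the spectrum, so that \eqref{res} implies $\varliminf\mm(h)\geq\gamma$. These questions govern the stability of the normal state of a superconductor carrying a current, see \cite{Alm} and Section~\ref{sSuper}. For affine $V$, $\CA_h$ is the Bloch--Torrey operator.

Let $\mu_1<0$ be the rightmost zero of the Airy function. Suppose that $\Omega$ and $V$ are smooth, and let $J_m$ be the minimum of $|\nabla V|$ over the points where $\nabla V$ is normal to $\partial\Omega$. Following Almog \cite{Alm}, Henry \cite[Theorem 1.1]{Hen} proved \eqref{res} for $\gamma<\frac{|\mu_1|}2J_m^{2/3}$. Almog and Henry \cite{AHen}, and then Almog, Grebenkov and Helffer \cite{AGH}, showed that this value is the limit of $\mm(h)$ under non-degeneracy assumptions. Much less is known when the boundary is singular. Right angles between a Dirichlet part and a Neumann part of the boundary are treated in \cite{Alm,AH}, and an extension to right-angled corners is suggested in \cite{Hen}. For Lipschitz domains, \eqref{res} is known for some small unspecified $\gamma>0$, see \cite{ABM}, which builds on \cite{CG}.

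Our main result makes no assumption on the boundary. The Airy constant $|\mu_1|/2$ must then be replaced by a smaller one. For an open set $U\subset\R^n$ and $J\in\R^n$, let $\CA(U,J)$ be the Dirichlet realization of $-\Delta+iJ\cdot x$ in $U$. We define, in dimension one,
\begin{equation}\label{defL}
\Lambda_*=\inf_{L>0}\ \inf\Re\sigma\big(\CA((-L,L),1)\big).
\end{equation}
We prove that the infimum is attained at some $L_*$ and that $0<\Lambda_*<|\mu_1|/2$. Numerically $\Lambda_*\approx0.925$ and $L_*\approx1.96$. These two values are not used in the proofs.

\begin{theorem}\label{thm1}
\begin{enumerate}[(i)]
\item Let $\Omega$ be any bounded open set, and let $J_\partial=\min_{\partial\Omega}|\nabla V|$. Then \eqref{res} holds for every $\gamma<\Lambda_*J_\partial^{2/3}$. In particular,
\[
\varliminf_{h\to0}\frac1{h^{2/3}}\inf\Re\sigma(\CA_h)\geq\Lambda_*J_\partial^{2/3}.
\]
\item The constant $\Lambda_*$ is optimal. Let $n\geq2$, $V=x_1$ and
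$\Omega=\{x:|x_1|<g(x_2),\ (x_2,\dots,x_n)\in(0,1)^{n-1}\}$.
If $g(s)=s^2$, then $\mm(h)\to\Lambda_*$. If $g(s)=\alpha s$ with $\alpha>0$ small, then $\varlimsup\mm(h)\leq\Lambda_*+C\sqrt\alpha$.
\end{enumerate}
\end{theorem}

Thus the bound of \cite{Hen} fails in a thin triangle. Behind Theorem~\ref{thm1} lies a non-asymptotic inequality, which says that the slowest decay among all open sets occurs in a slab.

\begin{theorem}\label{thm2}
There is an absolute constant $C_*$ such that, for all $n\geq1$, all open $U\subset\R^n$ and all $J\neq0$,
\[
\forall t\geq0,\qquad\|e^{-t\CA(U,J)}\|\leq C_*\,e^{-\Lambda_*|J|^{2/3}t}.
\]
For $U=\{|J\cdot x|<L_*|J|^{2/3}\}$, the left-hand side is at least $e^{-\Lambda_*|J|^{2/3}t}$.
\end{theorem}

We next look for the best constant in a given domain. We call $\Omega$ a \emph{corner domain} if each $b\in\partial\Omega$ has the following property. There are an open cone $K_b$ and a $\mathcal C^1$ diffeomorphism $\Phi_b$ from a neighborhood of $b$ onto a neighborhood of $0$, with $\Phi_b(b)=0$ and $D\Phi_b(b)=I$, which maps $\Omega$ onto $K_b$ in these neighborhoods. No regularity is required of the \emph{tangent cone} $K_b$. We set
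\[
\Lambda(U,J)=-\lim_{t\to+\infty}\frac1t\log\|e^{-t\CA(U,J)}\|\in[0,+\infty],\qquad
\Lambda_m=\inf_{b\in\partial\Omega}\Lambda(K_b,\nabla V(b)).
\]

\begin{theorem}\label{thm3}
Let $\Omega$ be a corner domain. Then \eqref{res} holds for every $\gamma<\Lambda_m$. For $\gamma\geq\Lambda_m$, it fails along every sequence $h\to0$.
\end{theorem}

For a half-space, $\Lambda$ equals $\frac{|\mu_1|}2|J|^{2/3}$ if $J$ is normal to the boundary, and $+\infty$ otherwise. Hence Theorem~\ref{thm3} contains \cite[Theorem 1.1]{Hen} and extends it to $\mathcal C^1$ data. For an orthant, $\Lambda=\frac{|\mu_1|}2\sum_k|J_k|^{2/3}$.

The failure of \eqref{res} does not by itself produce an eigenvalue, so it remains to see whether $\mm(h)\to\Lambda_m$. We call an open set \emph{polyhedral} if it is a finite Boolean combination of half-spaces. It need not be convex or Lipschitz.

\begin{theorem}\label{thm4}
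We have $\displaystyle\lim_{h\to0}h^{-2/3}\inf\Re\sigma(\CA_h)=\Lambda_m$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\Omega$ is polyhedral and $V$ is affine.
\item $\Omega$ is a corner domain with polyhedral tangent cones, and only vertices contribute to $\Lambda_m$. By this we mean that $\Lambda_m<\Lambda(K,\nabla V(b))$ whenever $b\in\partial\Omega$ and $K$ is the tangent cone of $K_b$ at a point of $\partial K_b\setminus\{0\}$.
\item $n=2$, $V$ is analytic near $\bar\Omega$, and $\Omega$ is a curvilinear polygon whose sides are closed regular analytic arcs and whose angles lie in $(0,2\pi)$.
\end{enumerate}
\end{theorem}

One might expect the same formula in every corner domain. It is false in dimension three, even for right angles and a harmonic polynomial.

\begin{theorem}\label{thm5}
Let $\Omega=(-1,1)\times(0,2)^2$ and $V=x_3+x_1x_2$. Then $\Lambda_m=|\mu_1|/2$, but $\varliminf\mm(h)>|\mu_1|/2$.
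\end{theorem}

The resolvent estimates translate into decay estimates.

\begin{corollary}\label{cor}
Let $\gamma<\Lambda_*J_\partial^{2/3}$. There are $C,h_0>0$ such that $\|e^{-t\CA_h}\|\leq Ce^{-\gamma h^{2/3}t}$ for $t\geq0$ and $h<h_0$. In a corner domain, this holds for all $\gamma<\Lambda_m$ and for no $\gamma>\Lambda_m$.
\end{corollary}

We do not determine the limit of $\mm(h)$ in the corner domains not covered by Theorem~\ref{thm4}. By Theorem~\ref{thm5}, the tangent cones do not suffice for this in general.

Theorems~\ref{thm1} and~\ref{thm2} rest on a multiplier depending on $V-\Im z$. Such multipliers are a known way to obtain non-sharp bounds, see \cite{Wei,CG}. The new point is that the phase of the optimal eigenfunction in \eqref{defL} gives a multiplier with no loss. The eigenvalues on an interval are studied in \cite{RSZ,ST}. The definition of $\Lambda_m$ is modelled on the selfadjoint theory of magnetic Laplacians \cite{BDP}. For Theorem~\ref{thm4} we borrow from resonance theory the idea of detecting eigenvalues through traces \cite{Sj}, and the use of Dirichlet's box principle to avoid cancellations \cite{JN}.

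Section~\ref{sModels} treats the model operators and Section~\ref{sLoc} the localization. The lower bounds are proved in Sections~\ref{sLow1} and~\ref{sLow2}, the upper bounds in Sections~\ref{sUp1} and~\ref{sUp2}, and Theorem~\ref{thm5} in Section~\ref{sCube}. Section~\ref{sSG} contains the proofs of Theorem~\ref{thm2} and Corollary~\ref{cor}, and Section~\ref{sSuper} the application to superconductivity.

\section{Simplified models}\label{sModels}

\subsection{General facts}

Let $U$ be open and $W$ continuous. Assume that $\Re W\geq0$ is bounded, and that $\Im W$ is bounded on $U$ or affine. Let $B=-\Delta+W$ on $\{u\in H_0^1(U):\Delta u,\,Wu\in L^2(U)\}$. We use the following standard facts, which for affine $\Im W$ are obtained by truncating the potential.

The operator $B$ is maximal accretive, and the functions of its domain with bounded support form a core. Its adjoint is its complex conjugate, so a bound $\|(B-z)u\|\geq c\|u\|$ implies $z\notin\sigma(B)$. The kernel of $e^{-tB}$ is continuous on $U\times U$ and is given by the Feynman--Kac formula
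\begin{equation}\label{FK}
P_t(y,y')=(4\pi t)^{-n/2}e^{-|y-y'|^2/4t}\ \mathbb E\Big[\mathbf 1_{\{\omega\subset U\}}\,e^{-\int_0^tW(\omega_s)ds}\Big],
\end{equation}
where $\omega$ is the Brownian bridge from $y$ to $y'$ associated with $\Delta$. On a product, the semigroup is a tensor product, so that
\begin{equation}\label{prod}
\Lambda(U_1\times U_2,(J_1,J_2))=\Lambda(U_1,J_1)+\Lambda(U_2,J_2).
\end{equation}
By \cite[Proposition 2.1]{HS}, for $\gamma>0$,
\begin{equation}\label{GP}
\sup_{\Re z\leq\gamma}\|(B-z)^{-1}\|\leq M\quad\Longrightarrow\quad\|e^{-tB}\|\leq(1+2\gamma M)e^{-\gamma t}.
\end{equation}
Conversely, a decay at rate $\gamma$ bounds the resolvent on $\Re z\leq\gamma'$ for $\gamma'<\gamma$, by Laplace transform. Finally,
\begin{equation}\label{Airy}
\|e^{-t\CA(\R^n,J)}\|=e^{-|J|^2t^3/12},\qquad
e^{-t\CA(\R_+,1)}=e^{-t|\mu_1|e^{i\pi/3}}\,\Pi+O\big(e^{-t(|\mu_1|/2+c)}\big).
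\end{equation}
Here $c>0$, and $\Pi$ is the rank one spectral projection on an Airy function. The first formula follows by Fourier transform, and the second is in \cite[Section 3.1]{HS}.

\subsection{A multiplier identity}

For $L>0$ and $\lambda\geq0$, let $v$ solve
\[
-v''+ixv=\lambda v\ \text{ on }[0,L],\qquad v(L)=0,\quad v'(L)=-1 .
\]
We have
\begin{equation}\label{phase}
\Im(v'\bar v)(x)=-\int_x^Ls|v(s)|^2ds<0\qquad(0\leq x<L).
\end{equation}
Hence $v=|v|e^{i\theta}$ does not vanish on $[0,L)$, and $\theta$ is strictly decreasing. We normalize it by $\theta(L-)=0$. Set
\[
\Theta(L,\lambda)=\theta(0),\qquad F(L,\lambda)=-\Re(v'\bar v)(0)=\int_0^L(|v'|^2-\lambda|v|^2)\,dx .
\]
The function $v(x)/(L-x)$ is analytic, does not vanish on $[0,L]$, and depends continuously on $(L,\lambda)$. So $\Theta$ and $F$ are continuous.

Suppose that $\Theta(L,\lambda)=\pi/4$. Define $\phi=e^{-i\pi/4}v$ on $[0,L]$ and $\phi(-x)=\overline{\phi(x)}$, so that $\phi(0)>0$. Our multiplier is
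\[
m=\phi/\bar\phi\ \text{ on }(-L,L),\qquad m(x)=\mp i\ \text{ for }\pm x\geq L .
\]
Let $a=\Re m$. On $[0,L)$ we have $a=\sin2\theta>0$, and \eqref{phase} gives $\theta\sim L(L-x)^2/6$ as $x\to L$. Therefore
\begin{equation}\label{size}
a\asymp(L-|x|)^2\quad\text{and}\quad|\phi|\asymp L-|x|\qquad\text{on }(-L,L).
\end{equation}
Moreover $|m|=1$, and $m$ is $\mathcal C^1$ and piecewise smooth on $\R$.

\begin{lemma}\label{lemId}
Assume $\Theta(L,\lambda)=\pi/4$. For $u\in H^1(\R)$ with $|x|^{1/2}u\in L^2$, let
\[
Q(u)=\Re\int_\R\big(u'(m\bar u)'+(ix-\lambda)m|u|^2\big)dx .
\]
Then
\begin{equation}\label{id}
Q(u)=\int_{|x|<L}a\,|\phi|^2\Big|\Big(\frac u\phi\Big)'\Big|^2dx+\int_{|x|>L}|x||u|^2dx+\frac{2F(L,\lambda)}{\phi(0)^2}|u(0)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $|x|>L$, the real part of the integrand is $|x||u|^2$. On $(0,L)$, write $u=\phi w$, so that $m\bar u=\phi\bar w$. Since $(ix-\lambda)\phi=\phi''$, the integrand equals
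\[
\phi^2|w'|^2+\big(\phi\phi'|w|^2\big)'=m|\phi|^2|w'|^2+\Big(m\frac{\phi'}\phi|u|^2\Big)' .
\]
As $x\to L$, we have $\phi'/\phi=-(L-x)^{-1}+O(L-x)$ and $m=-i+O((L-x)^2)$. Hence $\Re(m\phi'/\phi)\to0$, and there is no boundary term at $L$. The boundary term at $0$ is $F|u(0)|^2/\phi(0)^2$. The interval $(-L,0)$ is symmetric.
\end{proof}

\subsection{The optimal interval}

\begin{lemma}\label{lemEx}
There are $L>0$ and $\lambda\in(0,|\mu_1|/2)$ such that $\Theta(L,\lambda)=\pi/4$ and $F(L,\lambda)=0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{imp}
\Theta=\pi/4\ \text{ and }\ F\geq0\quad\Longrightarrow\quad\lambda<|\mu_1|/2 .
\end{equation}
Let $u_0$ be the eigenfunction of $\CA(\R_+,1)$ for $z=|\mu_1|e^{i\pi/3}$, extended by zero, and let $u=u_0(\cdot+\Im z)$. Multiplying the equation by $m\bar u$ gives $Q(u)=(\Re z-\lambda)\int a|u|^2$. The support of $u$ is unbounded, so $Q(u)>0$ by \eqref{id}. This proves \eqref{imp}.

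Next, $\Theta(5,\lambda)>\pi/4$ for all $\lambda\geq0$. Otherwise $f=\Re v-\Im v$ and $\Im v$ are positive on $(0,5)$, and
\[
f''=-x(\Re v+\Im v)-\lambda f\leq-f\quad\text{on }[1,5].
\]
This contradicts $\int_1^{1+\pi}(f''+f)\sin(x-1)\,dx=f(1)+f(1+\pi)>0$.

Choose $L_0>0$ so small that $\Theta(L_0,\lambda)<\pi/4$ for $\lambda\in[0,2]$. We have $F(L,0)>0$. Since $|\mu_1|/2<2$, \eqref{imp} gives $F(L,2)<0$ wherever $\Theta(L,2)=\pi/4$. By compactness, for $N$ large, $\tilde F=F-N\lambda|\Theta-\pi/4|$ is positive on $[L_0,5]\times\{0\}$ and negative on $[L_0,5]\times\{2\}$. The Poincar\'e--Miranda theorem gives a common zero of $\Theta-\pi/4$ and $\tilde F$ in $[L_0,5]\times[0,2]$. At this point $F=0$, so $\lambda>0$ and \eqref{imp} applies.
\end{proof}

From now on $L,\lambda,\phi,m$ are those given by Lemma~\ref{lemEx}. Since $F=0$, $\phi'(0+)$ is purely imaginary, so $\phi$ is $\mathcal C^1$ at $0$. It is therefore an eigenfunction of $\CA((-L,L),1)$ with eigenvalue $\lambda$. Note that
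\begin{equation}\label{pos}
\int\phi^2dx=\int a|\phi|^2dx>0 .
\end{equation}

\subsection{Linear potential in an arbitrary open set}

\begin{proposition}\label{propU}
We have $\lambda=\Lambda_*$, and we can take $L_*=L$. There is an absolute constant $C$ with the following property. For every open $U\subset\R^n$, $u\in\CD(\CA(U,e_1))$, $\nu\in\R$ and $0<\varepsilon\leq3$,
\begin{equation}\label{mult}
\varepsilon\|u\|^2\leq C\,\Re\big\langle m(x_1-\nu)\big(\CA(U,e_1)-\Lambda_*+\varepsilon-i\nu\big)u,u\big\rangle .
\end{equation}
Moreover, for $J\neq0$ and $\Re z<\Lambda_*|J|^{2/3}$,
\begin{equation}\label{kreiss}
\|(\CA(U,J)-z)^{-1}\|\leq\frac C{\Lambda_*|J|^{2/3}-\Re z}.
\end{equation}
\end{proposition}

\begin{proof}
We first check that, in dimension one,
\begin{equation}\label{hardy}
\|u\|^2\leq C\Big(Q(u)+\int a|u|^2\Big).
\end{equation}
The region $|x|>L$ is controlled by \eqref{id}. On $(0,L)$, put $s=L-x$ and $w=u/\phi$. The function $s^3(L-s)|w|^2$ vanishes at both ends. Integrating its derivative and using the Cauchy--Schwarz inequality gives
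\[
3L\|sw\|\leq4\|s^2w\|+2L\|s^2w'\| .
\]
With \eqref{size} and the same argument on $(-L,0)$, this is \eqref{hardy}.

Now extend $u\in\CD(\CA(U,e_1))$ by zero and write $x=(x_1,x')$. With $\lambda$ in place of $\Lambda_*$, the real part in \eqref{mult} equals
\[
\int Q\big(u(\cdot+\nu,x')\big)dx'+\int a(x_1-\nu)\big(|\nabla_{x'}u|^2+\varepsilon|u|^2\big)dx .
\]
Since $Q\geq0$ and $a\geq0$, \eqref{hardy} gives \eqref{mult} with $\lambda$ in place of $\Lambda_*$. This yields \eqref{kreiss}, again with $\lambda$, for $J=e_1$ and $\Re z\geq\lambda-3$. Accretivity covers $\Re z<\lambda-3$, and a rotation and a dilation give the general $J$. Taking for $U$ an interval, we get $\Lambda_*\geq\lambda$. The eigenfunction $\phi$ shows that $\Lambda_*\leq\lambda$.
\end{proof}

\section{Local approximation}\label{sLoc}

We set $R=h^{-2/3}$. Then $h^{-2/3}\CA_h$ is unitarily equivalent to
\[
B_R=-\Delta+iV_R\ \text{ in }R\Omega,\qquad V_R(y)=RV(y/R).
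\]
Our charts are only $\mathcal C^1$, so we work with forms. Let $\gamma>0$, $M\geq1$ and $X\subset\R^n$. We say that $(U,W)$ \emph{satisfies $\E(\gamma,M)$ on $X$} if
\[
\|u\|_{H^1}\leq M\|(-\Delta+W-z)u\|_{H^{-1}(U)}
\]
whenever $\Re z\leq\gamma$ and $u\in H_0^1(U)$, extended by zero, has compact support in $X$. If $X$ is not mentioned, it is $\R^n$.

\begin{lemma}\label{lemDict}
$\E(\gamma,M)$ implies $\sup_{\Re z\leq\gamma}\|(B-z)^{-1}\|\leq M$. This bound implies $\E(\gamma,M')$, with $M'$ depending only on $\gamma$ and $M$.
\end{lemma}

\begin{proof}
The first claim follows from the core property. For the second, let $f=(-\Delta+W-z)u$ and $\psi=(B^*-\bar z)^{-1}u$. We have $\|\psi\|\leq M\|u\|$ and $\|\nabla\psi\|^2\leq\gamma\|\psi\|^2+\|u\|\|\psi\|$. Hence $\|u\|^2=\langle f,\psi\rangle\leq C\|f\|_{H^{-1}}\|u\|$. We conclude with $\|\nabla u\|^2\leq\gamma\|u\|^2+\|f\|_{H^{-1}}\|u\|_{H^1}$.
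\end{proof}

\begin{lemma}\label{lemLoc}
There is $c_n\geq2$, depending only on $n$, with the following properties.
\begin{enumerate}[(i)]
\item If $\E(\gamma,M)$ holds on $X\cap D$ for every ball $D$ of radius $c_nM$, then $\E(\gamma,c_nM)$ holds on $X$.
\item Let $D$ be a ball of radius at least $1$, on which the oscillation of $W$ is at most $S$. Let $\Psi$ be a $\mathcal C^1$ diffeomorphism defined on the doubled ball $2D$, with $\Psi(U\cap2D)=U'\cap\Psi(2D)$. Assume that, for a constant $w$ with $\Re w\geq0$,
\[
|D\Psi-I|\leq\delta\quad\text{and}\quad|W-W'\circ\Psi-w|\leq\delta\qquad\text{on }2D .
\]
If $(U',W')$ satisfies $\E(\gamma,M)$ and $\delta\leq\delta_0(n,\gamma,M,S)$, then $(U,W)$ satisfies $\E(\gamma,c_nM)$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=-\Delta+W-z$.

(i) Let $\rho=c_nM$. Take a partition $\sum\chi_k^2=1$ subordinate to balls of radius $\rho$, with $\sum(|\nabla\chi_k|^2+|\Delta\chi_k|^2)\leq C\rho^{-2}$. We have $\|\sum\chi_k\varphi_k\|_{H^1}^2\leq C\sum\|\varphi_k\|_{H^1}^2$, hence by duality $\sum\|\chi_kf\|_{H^{-1}}^2\leq C\|f\|_{H^{-1}}^2$. Therefore
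\[
\|u\|_{H^1}^2\leq\sum\|\chi_ku\|_{H^1}^2\leq CM^2\big(\|Pu\|_{H^{-1}}^2+\rho^{-2}\|u\|_{H^1}^2\big).
\]
The last term is absorbed if $c_n$ is large.

(ii) Let $u$ be supported in $D$, and let $w_0$ be the value of $W-z$ at the center. If $\Re w_0\geq S+1$ or $|\Im w_0|\geq S+\gamma+1$, then $\Re\langle Pu,u\rangle+|\Im\langle Pu,u\rangle|\geq\|u\|_{H^1}^2$, and we are done. Otherwise $|W-z|\leq C(\gamma,S)$ on $D$.

Put $u'=u\circ\Psi^{-1}$ and $P'=-\Delta+W'-(z-w)$. There is a unit vector $\varphi'\in H_0^1(U')$ with $|\langle P'u',\varphi'\rangle|\geq\|u'\|_{H^1}/M$. Let $\varphi=\chi\cdot(\varphi'\circ\Psi)$, where $\chi\in\mathcal C_0^\infty(2D;[0,1])$ equals $1$ on $D$ and $|\nabla\chi|\leq2$. Then $\varphi\in H_0^1(U)$ and $\|\varphi\|_{H^1}\leq C$. A change of variables gives
\[
|\langle Pu,\varphi\rangle-\langle P'u',\varphi'\rangle|\leq C(n,\gamma,S)\,\delta\,\|u\|_{H^1},
\]
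and the claim follows for small $\delta$.
\end{proof}

For the upper bounds, we shall remove the effect of a closed set $\Sigma\neq\emptyset$ by adding the slowly varying potential
\[
q_\Sigma(y)=(\gamma+1)\min\big\{1,\ (2-d(y,\Sigma)/\ell)_+\big\},
\]
where $\ell$ is a large constant.

\begin{lemma}\label{lemAbs}
\begin{enumerate}[(i)]
\item Let $U$ be polyhedral, possibly unbounded, with tangent cones $K_p$. Let $J\neq0$, and assume that $0<\gamma<\Lambda(K_p,J)$ for all $p\in\partial U\setminus\Sigma$. There is $M$ such that $(RU,\,q_{R\Sigma}+iJ\cdot y)$ satisfies $\E(\gamma,M)$ for all large $\ell$ and $R$.
\item For every $\gamma>0$, the same holds for $(R\Omega,\,q_{R\partial\Omega}+iV_R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $K_p=\R^n$ for $p\in U$ and $K_p=\emptyset$ for $p\notin\bar U$. Consider the finitely many hyperplanes defining $U$. By linear algebra there is $C_1>1$ such that, for small $r$, those which meet $B(x,r)$ have a common point in $B(x,C_1r)$. Among the balls $B(x,C_1^jr)$, two consecutive ones, with $j$ bounded, meet the same hyperplanes. Let $p$ be a common point of these hyperplanes in the larger ball. Then
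\begin{equation}\label{geo}
|p-x|\leq Cr\quad\text{and}\quad U\cap B(x,r)=(p+K_p)\cap B(x,r).
\end{equation}
The cones $K_p$ with $p\notin\Sigma$ are finite in number, so they satisfy $\E(\gamma,M_0)$ with a common $M_0$. Let $D$ be a ball of radius $\rho=c_n^2M_0$. If its center is within distance $\ell-\rho$ of $R\Sigma$, then $q_{R\Sigma}=\gamma+1$ on $D$, and $\E(\gamma,1)$ holds on $D$. Otherwise, for large $\ell$ and $R$, \eqref{geo} shows that $RU$ coincides in $2D$ with a translate of some $K_p$, $p\notin\Sigma$. Moreover $q_{R\Sigma}$ differs on $2D$ from a non-negative constant by $O(\rho/\ell)$. We apply Lemma~\ref{lemLoc}(ii) and then Lemma~\ref{lemLoc}(i).

(ii) The proof is the same. The only models needed are $\CA(\R^n,\nabla V(x))$, $x\in\Omega$, and they are controlled uniformly by \eqref{Airy}.
\end{proof}

\section{Lower bound for an arbitrary open set}\label{sLow1}

We prove Theorem~\ref{thm1}(i). Let $0<\gamma<\Lambda_*J_\partial^{2/3}$. By \eqref{kreiss}, \eqref{Airy} and Lemma~\ref{lemDict}, there is $M$, independent of $R$, such that $\E(\gamma,M)$ holds for all the pairs
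\[
(R\Omega,\ i\nabla V(b)\cdot y),\quad b\in\partial\Omega,\qquad\text{and}\qquad(\R^n,\ i\nabla V(b)\cdot y),\quad b\in\Omega .
\]
Let $D$ be a ball of radius $c_n^2M$ which meets $R\Omega$. If $2D$ contains a point $Rb$ with $b\in\partial\Omega$, we use the first pair. Otherwise $2D\subset R\Omega$, and we use the second pair, with $Rb$ the center of $D$. In both cases $V_R-\nabla V(b)\cdot y$ is constant on $2D$ up to an error $o(1)$. This is uniform in $D$, because $\nabla V$ is uniformly continuous on bounded sets. Lemma~\ref{lemLoc}, with $\Psi$ the identity, shows that $(R\Omega,iV_R)$ satisfies $\E(\gamma,c_n^2M)$ for large $R$. This gives \eqref{res}.\qed

\section{Lower bound for a domain with corners}\label{sLow2}

Let $\Omega$ be a corner domain. For $b\in\Omega$ we set $K_b=\R^n$ and $\Phi_b(x)=x-b$. For $b\in\bar\Omega$, let $\Psi_b(y)=R\Phi_b(y/R)$. The potentials $q_b$ in the next statement will be needed in Section~\ref{sUp2}.

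\begin{proposition}\label{propC}
Suppose that, for each $b\in\bar\Omega$, the pair $(K_b,\,q_b+i\nabla V(b)\cdot y)$ satisfies $\E(\gamma_b,M_b)$, where $q_b\geq0$ is continuous with compact support. Then there are a finite set $Z\subset\bar\Omega$ and a constant $M$ such that, for large $R$, the pair $(R\Omega,\,iV_R+\sum_{b\in Z}q_b\circ\Psi_b)$ satisfies $\E(\min_Z\gamma_b,M)$.
\end{proposition}

\begin{proof}
If $N$ is a small neighborhood of $b$, then $D\Psi_b-I$ and $\nabla(V_R-\nabla V(b)\cdot\Psi_b)$ are as small as we wish on $RN$, uniformly in $R$. We apply both parts of Lemma~\ref{lemLoc} with balls of radius $c_n^2M_b$. This gives an open neighborhood $N_b$ of $b$ such that $(R\Omega,\,iV_R+q_b\circ\Psi_b)$ satisfies $\E(\gamma_b,c_n^2M_b)$ on $RN_b$ for large $R$.

Extract a finite cover $(N_b)_{b\in Z}$ of $\bar\Omega$. Choose disjoint closed balls $D_b\subset N_b$ centered at the points $b\in Z$, and remove from $N_b$ the balls $D_{b'}$, $b'\neq b$. We still have an open cover. For large $R$ and $b'\neq b$, the function $q_{b'}\circ\Psi_{b'}$ now vanishes on $RN_b$. For large $R$, any ball of fixed radius meeting $R\Omega$ lies in one of the sets $RN_b$. Lemma~\ref{lemLoc}(i) concludes the proof.
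\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For $0<\gamma<\Lambda_m$, apply Proposition~\ref{propC} with $q_b=0$ and $\gamma_b=\gamma$.

Conversely, suppose that \eqref{res} holds for some $\gamma>0$ along a sequence. By a Neumann series it holds for some $\gamma'>\gamma$. Thus $(R\Omega,iV_R)$ satisfies $\E(\gamma',M)$ along the sequence. Fix $b\in\partial\Omega$ and a ball $D$ centered at $0$. Lemma~\ref{lemLoc}(ii), with $\Psi=\Psi_b^{-1}$ and $R$ large, shows that $(K_b,i\nabla V(b)\cdot y)$ satisfies $\E(\gamma',c_nM)$ on $D$. Since $D$ is arbitrary, \eqref{GP} gives $\Lambda(K_b,\nabla V(b))\geq\gamma'$. Hence $\Lambda_m>\gamma$.
\end{proof}

If $K$ is a polyhedral cone and $p\in\partial K$, then $K-sp$ coincides with $K_p$ in any fixed ball for large $s$. The last argument therefore also gives
\begin{equation}\label{sub}
\Lambda(K,J)\leq\Lambda(K_p,J).
\end{equation}

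\section{Upper bound for cusps and thin corners}\label{sUp1}

We prove Theorem~\ref{thm1}(ii). In a symmetric domain, a suitable quasimode does locate an eigenvalue. The next lemma is a quantitative form of the stability of real eigenvalues of definite type, for which see \cite{LT}.

Let $U$ be bounded, open and invariant under $x_1\mapsto-x_1$. Consider the real space
\[
\mathcal X=\{u\in H_0^1(U):u(-x_1,x')=\overline{u(x)}\}.
\]

\begin{lemma}\label{lemPT}
Let $f\in\mathcal X$ satisfy $\|f\|_{H^1}\leq1$, $\int f^2\geq c_0>0$ and $\|(-\Delta+ix_1-\Lambda_*)f\|_{H^{-1}(U)}\leq\eta$. If $0<\eta\leq\eta_0(c_0)$, then $\CA(U,e_1)$ has a real eigenvalue not larger than $\Lambda_*+2\eta/c_0$.
\end{lemma}

\begin{proof}
For $\mu\in[0,2]$, consider the symmetric bilinear form
\[
b_\mu(u,\psi)=\int_U\big(\nabla u\cdot\nabla\psi+(ix_1-\mu)u\psi\big)dx .
\]
It is real on $\mathcal X\times\mathcal X$. Let $U_\pm=U\cap\{\pm x_1>0\}$ and $\mathcal Y=H_0^1(U_+)\oplus H_0^1(U_-)$. For $w\in H_0^1(U_\pm)$, the Poincar\'e inequality on $|x_1|<1/2$ gives
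\[
\|w\|^2\leq\tfrac14\|\nabla w\|^2+2|\Im b_\mu(w,\bar w)| .
\]
Since $\Re b_\mu(w,\bar w)\geq\|\nabla w\|^2-2\|w\|^2$, we get $|b_\mu(w,\bar w)|\geq c\|w\|_{H^1}^2$ with an absolute constant $c$.

By the Lax--Milgram lemma, each $g\in H_0^1(U)$ has a unique decomposition $g=\pi_\mu g+w$ with $w\in\mathcal Y$ and $b_\mu(\pi_\mu g,\mathcal Y)=0$. Moreover $\|w\|_{H^1}\leq C\|(-\Delta+ix_1-\mu)g\|_{H^{-1}}$. The projection $\pi_\mu$ is continuous in $\mu$, and it preserves $\mathcal X$ by uniqueness. If $u\in\pi_\mu\mathcal X$, then $u-\bar u$ is odd in $x_1$, so it belongs to $\mathcal Y$. Hence
\begin{equation}\label{bform}
b_\mu(u,u)=b_\mu(u,\bar u)=\|\nabla u\|^2-\mu\|u\|^2\qquad(u\in\pi_\mu\mathcal X).
\end{equation}

Let $I$ be the set of $\mu\in[0,2]$ such that $b_\mu(u,u)\leq0$ for some non-zero $u\in\pi_\mu\mathcal X$. By \eqref{bform}, $0\notin I$. Also by \eqref{bform}, such functions $u$, normalized in $L^2$, are bounded in $H_0^1(U)$, so $I$ is closed by Rellich's theorem. For $\mu=\Lambda_*+2\eta/c_0$ and small $\eta$,
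\[
b_\mu(\pi_\mu f,\pi_\mu f)=b_\mu(f,f)-b_\mu(f,f-\pi_\mu f)\leq-\eta+C(c_0)\eta^2<0,
\]
so that $\mu\in I$.

Let $\mu_0=\min I$, and let $u\in\pi_{\mu_0}\mathcal X$ be a corresponding function. For $\mu<\mu_0$ and $g\in\mathcal X$ we have $b_\mu(\pi_\mu g,\pi_\mu g)\geq0$. By continuity, $b_{\mu_0}\geq0$ on $\pi_{\mu_0}\mathcal X$. The Cauchy--Schwarz inequality then shows that $b_{\mu_0}(u,\cdot)$ vanishes on $\pi_{\mu_0}\mathcal X$. It also vanishes on $\mathcal Y$, hence on $\mathcal X+i\mathcal X=H_0^1(U)$. Thus $u$ is an eigenfunction with eigenvalue $\mu_0$.
\end{proof}

In the two cases of Theorem~\ref{thm1}(ii), the half-width of $R\Omega$ in the direction $y_1$ is $L(y_2/s_0)^k$. Here $k=1$ and $s_0=L/\alpha$ for the wedge, and $k=2$ and $s_0=\sqrt{LR}$ for the cusp. Put $r=\sqrt{s_0}$ and $y_0'=(s_0,R/2,\dots,R/2)$. Fix a real non-zero $\chi\in\mathcal C_0^\infty(B(0,1))$, and set in $R\Omega$
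\[
f(y)=r^{-(n-1)/2}\chi\Big(\frac{y'-y_0'}r\Big)\,\phi\Big(y_1\Big(\frac{s_0}{y_2}\Big)^k\Big).
\]
For large $r$ and $R$, $f$ belongs to $\mathcal X$ and is bounded in $H^1$. On its support $(s_0/y_2)^k=1+O(1/r)$. Hence
\[
\|(-\partial_1^2+iy_1-\Lambda_*)f\|_{L^2(R\Omega)}+\|\nabla_{y'}f\|=O(1/r),
\]
and $\int f^2$ is bounded from below by \eqref{pos}. After normalization, Lemma~\ref{lemPT} gives $\mm(h)\leq\Lambda_*+C/r$. The error is $O(\sqrt\alpha)$ for the wedge and $O(h^{1/6})$ for the cusp. Together with part (i), this proves Theorem~\ref{thm1}(ii).\qed

\section{Upper bound for polyhedra and polygons}\label{sUp2}

We prove Theorem~\ref{thm4}. By Theorem~\ref{thm3}, we may assume that $\Lambda_m<+\infty$, and we must show that $\varlimsup\mm(h)\leq\Lambda_m$. Note that $e^{-B_R}$ is compact, with spectral radius $e^{-\mm(h)}$.

\subsection{A perturbation determinant}

Let $B$ be as in Section~\ref{sModels}, let $\square$ be a unit cube with center $y_0$, and let $s\in[1/2,1]$. Write
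\[
\mathbf 1_\square e^{-sB}=\big(\mathbf 1_\square e^{-sB/2}e^{|y-y_0|}\big)\big(e^{-|y-y_0|}e^{-sB/2}\big).
\]
By \eqref{FK}, both factors have Hilbert--Schmidt norm at most $C(n)$. Hence
\begin{equation}\label{cube}
\|\mathbf 1_\square e^{-sB}\|_{\rm tr}+\|e^{-sB}\mathbf 1_\square\|_{\rm tr}\leq C(n).
\end{equation}

\begin{lemma}\label{lemDet}
Let $0\leq q\leq C_0$ be continuous, with support covered by $N$ unit cubes. Put $T=e^{-B}$ and $\tilde T=e^{-(B+q)}$. Assume that $\|\tilde T^k\|\leq C_0e^{-\gamma k}$ for all $k$, and let $0<\gamma'<\gamma$.
\begin{enumerate}[(a)]
\item $\sigma(T)$ contains finitely many points $\tau$ with $|\tau|\geq e^{-\gamma'}$. There are integers $m_\tau\geq1$ such that
\[
\Tr(T^k-\tilde T^k)=\sum_\tau m_\tau\tau^k+O(e^{-\gamma'k}).
\]
\item If the spectral radius of $T$ is at most $e^{-\gamma}$, then, with $C=C(n,C_0,\gamma,\gamma')$,
\[
|\Tr(T^k-\tilde T^k)|\leq CNe^{-\gamma'k},\qquad\|T^k\|\leq Ce^{CN}e^{-\gamma'k}.
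\]
\end{enumerate}
\end{lemma}

\begin{proof}
Duhamel's formula and \eqref{cube} give $\|T-\tilde T\|_{\rm tr}\leq CN$. For $|\zeta|<e^\gamma$, set
\[
H(\zeta)=\zeta(T-\tilde T)(I-\zeta\tilde T)^{-1},\qquad\mathfrak d(\zeta)=\det(I-H(\zeta)).
\]
Then $I-\zeta T=(I-H)(I-\zeta\tilde T)$ is invertible if and only if $\mathfrak d(\zeta)\neq0$. We recall from \cite[Chapters IV and V]{GK} that
\[
|\mathfrak d|\leq e^{\|H\|_{\rm tr}},\qquad|\mathfrak d|\,\|(I-H)^{-1}\|\leq e^{\|H\|_{\rm tr}},\qquad
-\zeta\frac{\mathfrak d'}{\mathfrak d}=\sum_{k\geq1}\zeta^k\,\Tr(T^k-\tilde T^k)\ \text{ near }0 .
\]
Claim (a) follows by subtracting from $\mathfrak d'/\mathfrak d$ its poles in $|\zeta|\leq e^{\gamma'}$.

In case (b), $\mathfrak d$ has no zero, $\mathfrak d(0)=1$, and $\log|\mathfrak d|\leq CN$ for $|\zeta|\leq e^{(\gamma+\gamma')/2}$. The Borel--Carath\'eodory inequality gives $|\log\mathfrak d|+|\mathfrak d'/\mathfrak d|\leq CN$ for $|\zeta|\leq e^{\gamma'}$. In this disc we also get $\|(I-\zeta T)^{-1}\|\leq Ce^{CN}$. Cauchy's inequalities give both bounds.
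\end{proof}

\subsection{Polyhedra}

We prove case (i), with $V=J\cdot x$. The hyperplanes defining $\Omega$ divide $\partial\Omega$ into finitely many relatively open convex cells. Along a cell $F$ the tangent cone is constant. It has the form $K_F=F_0\times K_F'$, where $F_0$ is the direction space of $F$ and $K_F'\subset F_0^\perp$. Let $d$ be the largest dimension of a cell with $\Lambda(K_F,J)=\Lambda_m$. Let $\Sigma$ be the union of the cells of dimension at most $d$.

Suppose that $\varlimsup\mm(h)>\Lambda_m$. Choose $\gamma>\gamma'>\Lambda_m$ such that $\mm(h)\geq\gamma$ along a sequence, and such that $\gamma<\Lambda(K_F,J)$ whenever $\dim F>d$. Put $T=e^{-B_R}$ and $\tilde T=e^{-(B_R+q_{R\Sigma})}$. Lemma~\ref{lemAbs}, \eqref{GP} and Lemma~\ref{lemDet}(b) give, along the sequence,
\begin{equation}\label{trUp}
|\Tr(T^k-\tilde T^k)|\leq CR^de^{-\gamma'k}\qquad\text{for all }k\geq1 .
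\end{equation}

Let $\mathcal F$ be the set of cells of dimension $d$ on which $V$ is constant. Passing to a subsequence, we may assume that $e^{-iRV|_F}$ has a limit $\beta_F$ for each $F\in\mathcal F$. For these cells, define on $L^2(K_F')$
\[
T_F=e^{-\CA(K_F',J)},\qquad\tilde T_F=e^{-(\CA(K_F',J)+q_{\{0\}})}.
\]
The tangent cones of $K_F$ at boundary points outside $F_0$ belong to cells of dimension larger than $d$. So Lemma~\ref{lemAbs} applies to $K_F$ and the closed set $F_0$. We take the same $\ell$ in all these applications. The heat semigroup on $F_0$ has norm one, so $\|\tilde T_F^k\|\leq Ce^{-\gamma k}$.

We claim that, for fixed $k$,
\begin{equation}\label{trLim}
R^{-d}\,\Tr(T^k-\tilde T^k)\longrightarrow(4\pi k)^{-d/2}\sum_{F\in\mathcal F}|F|\,\beta_F^k\,\Tr(T_F^k-\tilde T_F^k),
\end{equation}
where $|F|$ is the $d$-dimensional volume. Let $\omega$ be a Brownian loop of duration $k$ based at $0$. By \eqref{FK}, the trace on the left is
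\[
(4\pi k)^{-n/2}\,\mathbb E\int\mathbf 1_{\{y+\omega\subset R\Omega\}}\,e^{-i\int_0^kJ\cdot(y+\omega_s)ds}\Big(1-e^{-\int_0^kq_{R\Sigma}(y+\omega_s)ds}\Big)dy .
\]
The integrand is bounded by $1$. It is supported within distance $r=2\ell+\sup|\omega|$ of $R\Sigma$, in a set of volume $O(R^dr^n)$. By dominated convergence, we may fix $\omega$.

Up to a volume $o(R^d)$, this set is a disjoint union of tubes around the sets $RF$ with $\dim F=d$. In each tube, $R\Omega$ and $q_{R\Sigma}$ can be replaced by translates of $K_F$ and $q_{F_0}$. The integral over the tube then factorizes. The longitudinal factor is $R^d\int_Fe^{-ikRJ\cdot p}dp+o(R^d)$. It is $o(R^d)$ if $F\notin\mathcal F$, by the Riemann--Lebesgue lemma. If $F\in\mathcal F$, it is $R^d(|F|\beta_F^k+o(1))$, and the transverse factor has expectation $(4\pi k)^{(n-d)/2}\Tr(T_F^k-\tilde T_F^k)$. This proves \eqref{trLim}.

Combining \eqref{trUp}, \eqref{trLim} and Lemma~\ref{lemDet}(a), we obtain
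\[
\sum_{F\in\mathcal F}\ \sum_{\tau\in\sigma(T_F),\,|\tau|\geq e^{-\gamma'}}|F|\,m_{F,\tau}\,(\beta_F\tau)^k=O\big(k^{d/2}e^{-\gamma'k}\big).
\]
So the rational function $\sum|F|\,m_{F,\tau}(1-\beta_F\tau\zeta)^{-1}$ has no pole in $|\zeta|<e^{\gamma'}$. Its coefficients are positive, so its poles cannot cancel. Hence each $T_F$ has spectral radius at most $e^{-\gamma'}$, which means that $\Lambda(K_F,J)\geq\gamma'$. For the other cells of dimension $d$, $\Lambda(K_F,J)=+\infty$ by \eqref{prod} and \eqref{Airy}. This contradicts the definition of $d$.\qed

\subsection{Vertices}

We prove case (ii). A polyhedral cone has finitely many tangent cones. For $b\in\partial\Omega$, Lemma~\ref{lemAbs} with $U=K_b$ and $\Sigma=\{0\}$ therefore provides $\gamma_b>\Lambda_m$ and $q_b$ as in Proposition~\ref{propC}. For $b\in\Omega$, take $q_b=0$ and $\gamma_b=\Lambda_m+1$. Proposition~\ref{propC} and \eqref{GP} show that Lemma~\ref{lemDet} applies to $B_R$, with some $\gamma>\Lambda_m$ and with $N$, $C_0$ independent of $R$.

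Suppose that $\varlimsup\mm(h)>\Lambda_m$. Decreasing $\gamma$, we have $\mm(h)\geq\gamma>\gamma'>\Lambda_m$ along a sequence. Lemma~\ref{lemDet}(b) gives $\|e^{-tB_R}\|\leq Ce^{-\gamma't}$. Then \eqref{res} holds at the value $\Lambda_m$ along this sequence, contrary to Theorem~\ref{thm3}.\qed

\subsection{Curvilinear polygons}

We prove case (iii). On each closed side, let $J_\tau$ and $J_\nu$ be the tangential and inward normal derivatives of $V$, and let
\[
\kappa=|\mu_1||J_\nu|^{2/3}e^{i\pi\,{\rm sign}(J_\nu)/3}.
\]
By case (ii) and \eqref{sub}, we may assume that $\Lambda_m$ is the minimum of $\Re\kappa$ on $\{J_\tau=0\}$. By compactness, for every $\varepsilon>0$,
\begin{equation}\label{unif}
s^3J_\tau^2/12+s\,\Re\kappa\geq(\Lambda_m-\varepsilon)s-C_\varepsilon\qquad\text{on }\partial\Omega,\text{ for }s\geq0 .
\end{equation}
We fix $1\leq M\leq M'$ and consider $t\in[M\log R,M'\log R]$. We write $O_*(X)$ for a quantity which is $O(R^\delta X)$ for every $\delta>0$. The constants $c>0$ in exponents $-(\Lambda_m+c)t$ do not depend on $M$ or $M'$.

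\begin{lemma}\label{lemTr}
If $M$ is large enough, then
\[
\Tr e^{-tB_R}=\frac R{\sqrt{4\pi t}}\,I(t)+O_*(e^{-\Lambda_mt}),\qquad I(t)=\int_{\partial\Omega}e^{-itRV-t^3J_\tau^2/12-t\kappa}\,ds .
\]
\end{lemma}

\begin{proof}
Let $P_s$ be the kernel of $e^{-sB_R}$, extended by zero. For a point $b$ of an open side, let $P_s^b$ be the kernel for the tangent half-plane at $Rb$, with $V_R$ replaced by its linearization at $Rb$. By Theorem~\ref{thm3}, \eqref{GP}, \eqref{Airy} and \eqref{unif}, both semigroups have norm $O_*(e^{-\Lambda_ms})$ for $s\leq t$. Using \eqref{FK} at time $1$, we deduce, for $1\leq s\leq t$,
\begin{equation}\label{ker}
\|P_s(y,\cdot)\|+\|P_s^b(\cdot,y)\|=O_*(e^{-\Lambda_ms}),\qquad|P_t(y,y)|+|P_t^b(y,y)|=O_*(e^{-\Lambda_mt}).
\end{equation}
We integrate $P_t(y,y)$ over three regions. Let $\rho=\log^2R$.

The points within distance $C\rho$ of a corner contribute $O_*(e^{-\Lambda_mt})$, by \eqref{ker}.

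Suppose that $d(y,R\partial\Omega)>\rho$. By \eqref{FK}, adding $q_{R\partial\Omega}$ to the potential changes $P_t(y,y)$ by $O(e^{-c\rho^2/t})$. Lemma~\ref{lemAbs}(ii) holds for every $\gamma$, so $P_t(y,y)=O(R^{-\infty})$.

The remaining points have the form $y=Rb+r\vec\nu(b)$, where $0<r\leq\rho$ and $\vec\nu$ is the inward normal. If $C$ is large, then in $B(y,2\rho)$ the set $R\Omega$ lies between two translates by $O(\rho^2/R)$ of the tangent half-plane. The two potentials differ there by $O(\rho^2/R)$. A bridge of duration $s$, with ends at heights $r_1,r_2>0$, stays in a half-plane with probability $1-e^{-r_1r_2/s}$. So \eqref{FK} gives $P_s-P_s^b=O_*(R^{-1})$ on $B(y,\rho)^2$ for $s\in[1,2]$. Write $t=ks$ with such an $s$. Then
\[
(P_t-P_t^b)(y,y)=\sum_{j=0}^{k-1}\iint P_{js}(y,y')\,(P_s-P_s^b)(y',y'')\,P^b_{(k-1-j)s}(y'',y)\,dy'dy'',
\]
where the kernels at time $0$ are Dirac masses. The part outside $B(y,\rho)^2$ is $O(R^{-\infty})$, by the Gaussian bound. By \eqref{ker}, the rest is $O_*(R^{-1}e^{-\Lambda_mt})$. This region has area $O(R\rho)$, and on it $dy=R(1+O(\rho/R))\,ds\,dr$. Within the stated error we may thus replace $P_t\,dy$ by $RP_t^b\,ds\,dr$, and integrate over all of $\partial\Omega\times(0,\rho)$.

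Separating the variables, we have
\[
P_t^b(y,y)=(4\pi t)^{-1/2}e^{-itRV(b)-t^3J_\tau^2/12}\,p_t(r,r),
\]
where $p_t$ is the kernel of $e^{-t\CA(\R_+,J_\nu)}$. Outside a small fixed neighborhood of $\{J_\tau=0\}$, this and the integrand of $I(t)$ are $O(R^{-\infty})$. Inside it, \eqref{Airy} and the decay of the Airy function give $\int_0^\rho p_t(r,r)dr=e^{-t\kappa}+O_*(e^{-(\Lambda_m+c)t})$. The lemma follows when $cM\geq1$.
\end{proof}

Up to an error $O(e^{-(\Lambda_m+c)t})$, only a neighborhood of $\{J_\tau=0,\ \Re\kappa=\Lambda_m\}$ contributes to $I(t)$. By analyticity, we can take this neighborhood to be a finite non-empty union of arcs of three types. In the first two, the arc starts at a point $b$ of this set, $s$ is the arclength from $b$, and we omit the factor $e^{-itRV(b)-t\kappa(b)}$.

\begin{enumerate}[(a)]
\item $V-V(b)\sim\beta s^k$, with $k\geq2$ and $\beta\neq0$. The contribution is $(1+o(1))\Gamma(1+1/k)(i\beta tR)^{-1/k}$. To see this, fix a small $\delta>0$. For $s\leq R^{\delta-1/k}$, we freeze the amplitude $e^{-t^3J_\tau^2/12-t\kappa}$ and keep the leading term of $V-V(b)$. By \eqref{unif}, the amplitude and its derivative are $O_*(e^{-\Lambda_mt})$. So one integration by parts bounds the rest of the integral by $O_*(R^{-1/k-\delta}e^{-\Lambda_mt})$.
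\item $V$ is constant, and $|\kappa|-|\kappa(b)|\sim\beta s^k$, with $k\geq1$ and $\beta>0$. Laplace's method gives the contribution $(1+o(1))\Gamma(1+1/k)(e^{\pm i\pi/3}\beta t)^{-1/k}$.
\item $V$ and $\kappa$ are constant on a whole side. The contribution is its length times $e^{-itRV-t\kappa}$.
\end{enumerate}
Altogether,
\[
e^{\Lambda_mt}I(t)=\sum_{j=1}^{j_0}(c_j+o(1))\,w_j(t,R)\,e^{-it\nu_j(R)}+O(e^{-ct}),
\]
where $\nu_j(R)\in\R$, $w_j\geq(tR)^{-1/2}$, $c_j\neq0$ and $|\arg c_j|\leq\pi/3$.

Take $M'=24^{j_0}M$. By Dirichlet's box principle, there is an integer multiple $t\leq M'\log R$ of $M\log R$, $t>0$, for which every $t\nu_j$ is within $\pi/12$ of $2\pi\mathbb Z$. For this $t$, all the terms have positive real part. Lemma~\ref{lemTr} then gives $|\Tr e^{-tB_R}|\geq e^{-\Lambda_mt}$ for large $R$. On the other hand, Lidskii's theorem, Weyl's inequality and \eqref{cube} give
\[
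|\Tr e^{-tB_R}|\leq e^{-(t-1)\mm(h)}\|e^{-B_R}\|_{\rm tr}\leq CR^2e^{-(t-1)\mm(h)}.
\]
Hence $\varlimsup\mm(h)\leq\Lambda_m+2/M$. Letting $M\to+\infty$ completes the proof of Theorem~\ref{thm4}.\qed

\section{A counterexample in the cube}\label{sCube}

We prove Theorem~\ref{thm5}. Every tangent cone is a product whose last factor is a line or a half-line, and $\partial_3V=1$. So $\Lambda_m\geq|\mu_1|/2$ by \eqref{prod} and \eqref{Airy}, with equality at $b=0$.

The operator $\CA_h$ is the tensor sum of $-h^2\partial_3^2+ix_3$ on $(0,2)$ and of $P=-h^2\Delta+ix_1x_2$ on $(-1,1)\times(0,2)$. The left margins of their spectra add up. By Theorem~\ref{thm3} for the first operator, it suffices to show that $\inf\Re\sigma(P)\geq ch^{2/3}$.

We use a complex deformation of Aguilar--Combes type, a tool applied to the Bloch--Torrey operator in \cite{HKR}. For $|\tau|<1/5$, let
\[
P(\tau)=-h^2\big((1-2\tau x_1)^{-1}\partial_1\big)^2-h^2\partial_2^2+i\big(x_1+\tau(1-x_1^2)\big)x_2 .
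\]
This is a holomorphic family of type (B), with form domain $H_0^1$ and compact resolvent. For real $\tau$ it is similar to $P$, by a change of variable. For such a family, a given number is an eigenvalue either for all $\tau$ or for a discrete set of $\tau$ \cite[Theorem VII.1.10]{Kato}. Hence every eigenvalue $z$ of $P$ is an eigenvalue of $P(-i/10)$. Let $u$ be a normalized eigenfunction of the latter, and let $\nu=\Im z$.

Suppose that $\Re z=o(h^{2/3})$ along a sequence. The real part of the equation tested against $u$ gives
\[
ch^2\|\nabla u\|^2+\frac1{10}\int(1-x_1^2)x_2|u|^2\leq\Re z+Ch^2=o(h^{2/3}).
\]
Let $\chi=\tanh(h^{-2/3}(x_1x_2-\nu))$. The imaginary part of the equation tested against $\chi u$ gives
\[
\int(x_1x_2-\nu)\chi|u|^2\leq Ch^2\big(\|\nabla u\|^2+h^{-2/3}\|\nabla u\|\big)=o(h^{2/3}).
\]
Therefore $u$ has mass $1-o(1)$ in the set
\[
Z=\big\{(1-x_1^2)x_2\leq h^{2/3},\ |x_1x_2-\nu|\leq h^{2/3}\big\}.
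\]
For fixed $x_1$, the section of $Z$ has length at most $4h^{2/3}$. This follows from the first condition if $|x_1|\leq1/2$, and from the second otherwise. Thus
\[
\int_Z|u|^2\leq4h^{2/3}\int\sup_{x_2}|u|^2dx_1\leq8h^{2/3}\|\partial_2u\|=o(1),
\]
which is a contradiction.\qed

\section{Semigroup estimates}\label{sSG}

Corollary~\ref{cor} follows from Theorems~\ref{thm1} and~\ref{thm3}, by \eqref{GP} and its converse applied to $B_R$. For Theorem~\ref{thm2}, \eqref{GP} loses a factor $t$. We remove this loss by using the multiplier a second time.

\begin{proof}[Proof of Theorem~\ref{thm2}]
By scaling we may take $J=e_1$. The claim about the slab follows from the eigenfunction $\phi$ and separation of variables.

Let $A=\CA(U,e_1)-\Lambda_*$ and $S(t)=e^{-tA}$. All constants below are absolute. By \eqref{kreiss} and \eqref{GP}, with $\gamma=\Lambda_*-1/t$ for large $t$,
\begin{equation}\label{lin}
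\|S(t)\|\leq C(1+t).
\end{equation}
Fix a smooth function $\chi$, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. For $f\in\CD(A)$ and $0<\varepsilon\leq1$, put
\[
u(t)=\chi(t)e^{-\varepsilon t}S(t)f,\qquad g(t)=\chi'(t)e^{-\varepsilon t}S(t)f .
\]
With $\hat u(\nu)=\int e^{i\nu t}u(t)dt$, we have $(A+\varepsilon-i\nu)\hat u=\hat g$. Define $G$ by $\hat G=m(x_1-\nu)\hat g$. Integrating \eqref{mult} in $\nu$ and using Plancherel's formula, we get
\begin{equation}\label{planch}
\varepsilon\int\|u(t)\|^2dt\leq C\int_0^\infty\|G(t)\|\,\|u(t)\|\,dt .
\end{equation}
Since $|m|=1$, we have $\int\|G\|^2dt\leq C\|f\|^2$. Since $m'''$ is a finite measure, the Fourier transform of $m$ is $O(|t|^{-3})$ away from $0$. As $g$ is supported in $[0,1]$, it follows that $\|G(t)\|\leq Ct^{-3}\|f\|$ for $t\geq2$. By \eqref{lin}, the right-hand side of \eqref{planch} is then at most $C\|f\|^2$. Taking $\varepsilon=1/t$ gives
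\[
\int_0^t\|S(s)f\|^2ds\leq Ct\|f\|^2\qquad(t\geq1).
\]
The same holds for $S^*$, by complex conjugation. Hence, for $t\geq1$,
\[
t\,|\langle S(t)f,f'\rangle|\leq\int_0^t\|S(s)f\|\,\|S(t-s)^*f'\|\,ds\leq Ct\|f\|\|f'\| .
\]
Together with \eqref{lin} for $t\leq1$, this gives $\|S(t)\|\leq C_*$.
\end{proof}

\section{Application to the normal state in superconductivity}\label{sSuper}

Neglect the magnetic field, and linearize the time-dependent Ginzburg--Landau system at the normal state in the sample $R\Omega$, with electric potential $V_R$. As in \cite{Alm,Hen}, one obtains
\begin{equation}\label{GL}
\partial_t\psi+B_R\psi=\psi .
\end{equation}
For a smooth sample and large $R$, the solutions decay when $J_m>J_c=(2/|\mu_1|)^{3/2}\approx0.79$. The threshold valid for all shapes is larger. It is
\[
J_*=\Lambda_*^{-3/2}\approx1.12 .
\]

\begin{theorem}
Let $\Omega$ be any bounded open set. If $J_\partial>J_*$, there are $C,c>0$ such that the solutions of \eqref{GL} satisfy $\|\psi(t)\|\leq Ce^{-ct}\|\psi(0)\|$ for all large $R$. If $V$ is affine, this holds for all $R>0$. Conversely, let $0<J<J_*$ and $V=Jx_1$. There is a triangle for which \eqref{GL} has an exponentially growing solution for all large $R$.
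\end{theorem}

\begin{proof}
The condition $J_\partial>J_*$ reads $\Lambda_*J_\partial^{2/3}>1$, so the decay follows from Corollary~\ref{cor} and Theorem~\ref{thm2}. For the converse, take the triangle of Theorem~\ref{thm1}(ii), with $\alpha$ so small that $(\Lambda_*+C\sqrt\alpha)J^{2/3}<1$. By scaling, $B_R$ then has an eigenvalue with real part less than $1$ for all large $R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alm} Y. Almog, The stability of the normal state of superconductors in the presence of electric currents, SIAM J. Math. Anal. 40 (2008), 824--850.
\bibitem{AGH} Y. Almog, D. S. Grebenkov, B. Helffer, On a Schr\"odinger operator with a purely imaginary potential in the semiclassical limit, arXiv:1703.07733.
\bibitem{AH} Y. Almog, B. Helffer, The spectrum of a Schr\"odinger operator in a wire-like domain with a purely imaginary degenerate potential in the semiclassical limit, arXiv:1803.03601.
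\bibitem{AHen} Y. Almog, R. Henry, Spectral analysis of a complex Schr\"odinger operator in the semiclassical limit, arXiv:1510.06806.
\bibitem{ABM} V. Arnaiz, J.-F. Bony, L. Michel, Semiclassical Schr\"odinger operators with purely imaginary potential, arXiv:2607.07301.
\bibitem{BDP} V. Bonnaillie-No\"el, M. Dauge, N. Popoff, Ground state energy of the magnetic Laplacian on corner domains, arXiv:1403.7043.
\bibitem{CG} M. Coti Zelati, T. Gallay, Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows, arXiv:2108.11192.
\bibitem{GK} I. C. Gohberg, M. G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.
\bibitem{HS} B. Helffer, J. Sj\"ostrand, From resolvent bounds to semigroup bounds, arXiv:1001.4171.
\bibitem{Hen} R. Henry, On the semi-classical analysis of Schr\"odinger operators with purely imaginary electric potentials in a bounded domain, arXiv preprint, May 2014.
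\bibitem{HKR} F. H\'erau, D. Krej\v ci\v r\'\i k, N. Raymond, Semiclassical asymptotics of the Bloch--Torrey operator in two dimensions, arXiv:2402.08574.
\bibitem{JN} D. Jakobson, F. Naud, Lower bounds for resonances of infinite-area Riemann surfaces, Anal. PDE 3 (2010).
\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd edition, Springer, 1976.
\bibitem{LT} H. Langer, C. Tretter, A Krein space approach to PT-symmetry, Czechoslovak J. Phys. 54 (2004).
\bibitem{RSZ} J. Rubinstein, P. Sternberg, K. Zumbrun, The resistive state in a superconducting wire: bifurcation from the normal state, arXiv:0712.3531.
\bibitem{ST} A. A. Shkalikov, S. N. Tumanov, The complex Airy operator as explicitly solvable PT-symmetrical model, arXiv:2112.03743.
\bibitem{Sj} J. Sj\"ostrand, A trace formula and review of some estimates for resonances, in \emph{Microlocal analysis and spectral theory}, Kluwer, 1997.
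\bibitem{Wei} D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, Sci. China Math. 64 (2021).
\end{thebibliography}

\end{document}
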